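\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Res}{Res}

\title[The complete energy expansion]{The complete energy expansion in the three-dimensional Brezis--Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S(a+\eps V)$ be the infimum of the Sobolev quotient with potential $a+\eps V$ on a bounded open set in $\R^3$, where $a$ is a critical function. Frank, K\"onig and Kova\v r\'ik found the leading term, of order $\eps^2$, of its deviation from the Sobolev constant. For $a$ and $V$ smooth near the zero set of the Robin function we determine this deviation to all orders. If the relevant zeros are non-degenerate, it has a complete expansion $\sum_n\eps^nP_n(\ln\eps)$ with polynomials $P_n$ of degree at most $n/2-1$. This degree is attained for every even $n$. We compute the corresponding leading coefficients, as well as the term of order $\eps^3$. For real-analytic $a$ and $V$, and in particular for constants, we obtain a complete expansion without any non-degeneracy assumption.
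\end{abstract}

\maketitle

\section{\bf Introduction and main results}

\subsection{Setting of the problem}

Given a bounded open set $\Omega\subset\R^3$ and $b\in L^\infty(\Omega)$, put
$$
\mathcal S_b[u]:=\frac{\int_\Omega(|\nabla u|^2+bu^2)\,dy}{(\int_\Omega u^6\,dy)^{1/3}}\,,\qquad S(b):=\inf_{0\not\equiv u\in H^1_0(\Omega)}\mathcal S_b[u]\,.
$$
The number $S(b)$ never exceeds the Sobolev constant $S=3(\pi/2)^{4/3}$. Br\'ezis and Nirenberg \cite{BrNi} discovered that in three dimensions it drops below $S$ only after $b$ has passed a threshold. Following Hebey and Vaugon \cite{HeVa}, a continuous function $a$ at this threshold is called \emph{critical}: $S(a)=S$, but $S(\tilde a)<S$ for all continuous $\tilde a\le a$ with $\tilde a\not\equiv a$.

If $-\Delta+b$ is coercive on $H^1_0(\Omega)$, let $G_b$ be its Dirichlet Green's function, normalized by $(-\Delta+b)G_b(x,\cdot)=4\pi\delta_x$, and let
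$$
\phi_b(x):=\lim_{y\to x}\big(|x-y|^{-1}-G_b(x,y)\big)
$$
be the Robin function. For critical $a$ and $\partial\Omega\in C^2$ the operator $-\Delta+a$ is coercive, and $\min_\Omega\phi_a=0$ by results of Br\'ezis \cite{Br} and Druet \cite{Dr}; see also \cite{Es}. Since $\phi_a$ tends to infinity at the boundary, the set $\mathcal N_a:=\{\phi_a=0\}$ is compact.

Suppose that $a\in C(\overline\Omega)\cap C^1(\Omega)$ is critical and negative on $\mathcal N_a$, and that $V\in L^\infty(\Omega)$. For $x$ near $\mathcal N_a$ set
$$
q(x):=-\frac{1}{4\pi|a(x)|^{1/2}}\int_\Omega V(y)\,G_a(x,y)^2\,dy\,,\qquad q_*:=\max_{\mathcal N_a}q\,.
$$
The main theorem of Frank, K\"onig and Kova\v r\'ik \cite[Thm.~1.3]{FKK} states that, if $q_*>0$,
\begin{equation}\label{fkk}
S(a+\eps V)=S-2\,(3/S)^{1/2}\,q_*^2\,\eps^2+o(\eps^2)\qquad\text{as }\eps\to0+\,.
\end{equation}
In this paper we describe the remainder in \eqref{fkk} to all orders.

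\subsection{Main results}

Our standing hypotheses are those of \cite{FKK}, together with smoothness near $\mathcal N_a$.

\begin{assumption}\label{ass}
$\Omega\subset\R^3$ is a bounded open set of class $C^2$, $a\in C(\overline\Omega)\cap C^1(\Omega)$ is critical and negative on $\mathcal N_a$, and $V\in L^\infty(\Omega)$. Both $a$ and $V$ are $C^\infty$ in a neighborhood of $\mathcal N_a$.
\end{assumption}

Three new quantities enter the expansion. The first is a renormalized integral, defined at zeros $x$ of $\phi_b$ near which $b$ is smooth:
\begin{equation}\label{defR}
R_b(x):=\lim_{\delta\to0}\Big(\int_{\Omega\setminus B_\delta(x)}G_b(x,y)^6\,dy-\frac{4\pi}{3\delta^3}-\frac{12\pi\,b(x)}{\delta}\Big).
\end{equation}
The second is the second order analogue of $q$,
$$
q_2(x):=\frac{q(x)V(x)}{2|a(x)|}+\frac{1}{16\pi^2|a(x)|^{1/2}}\iint_{\Omega\times\Omega}G_a(x,y)V(y)G_a(y,y')V(y')G_a(y',x)\,dy\,dy'.
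$$
The third is the power series
$$
\mathcal T(w):=\sum_{k\ge0}T_kw^k=1+w+3w^2+13w^3+68w^4+\dots,\qquad T_k:=\frac{2\,(4k+1)!}{(k+1)!\,(3k+2)!}\,,
$$
whose coefficients are known from Tutte's enumeration of triangulations \cite{Tu}. Finally, let $\mathcal M:=\{x\in\mathcal N_a:\ q(x)=q_*\}$. We will see that $\phi_a$, $q$ and $q_2$ are smooth near $\mathcal N_a$.

\begin{thm}\label{main}
Assume that $q_*>0$ and that the Hessian $D^2\phi_a$ is invertible at every point of $\mathcal M$. Then there are polynomials $P_n$, $n\ge2$, with $\deg P_n\le n/2-1$ such that, for every $N$,
\begin{equation}\label{expansion}
S(a+\eps V)=S-2\,(3/S)^{1/2}\sum_{n=2}^N\eps^nP_n(\ln\eps)+o(\eps^N)\qquad\text{as }\eps\to0+\,.
\end{equation}
The bound on the degree is attained for every even $n$. More precisely,
\begin{align}
P_{2k+2}(L)&=T_k\,q_*^{2k+2}\Big(\frac{32}{\pi^2}\Big)^kL^k+\text{lower powers of }L\,,\qquad k\ge0\,,\label{Peven}\\
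P_3&=\max_{\mathcal M}\Big(2\,q\,q_2+q\,|a|^{1/2}\,\nabla q\cdot(D^2\phi_a)^{-1}\nabla q+\frac{q^3R_a}{2\pi^3|a|^{3/2}}\Big).\label{P3}
\end{align}
Moreover, $\mathcal M$ is finite, and for small $\eps>0$ there are, up to constant multiples, at most $\#\mathcal M$ minimizers for $S(a+\eps V)$.
\end{thm}

In particular, the expansion is never a power series: it always contains the term $-(3/S)^{1/2}\,64\pi^{-2}q_*^4\,\eps^4\ln\eps$.

\begin{example}
Let $\Omega$ be the unit ball, $a=-\pi^2/4$ and $V=-1$. Then $\mathcal N_a=\{0\}$ and $D^2\phi_a(0)$ is invertible; see \cite{Br} and \cite[Sec.~1]{FKK2}. We have $\phi_{-k^2}(0)=k\cot k$, so \eqref{muexp} below gives $q(0)=\pi^{-1}$ and $q_2(0)=-\pi^{-3}$. By symmetry $\nabla q(0)=0$. Since $G_a(0,y)=|y|^{-1}\cos(\pi|y|/2)$, three integrations by parts give $R_a(0)=\pi^4\Sigma/16$, where $\Sigma:=5\operatorname{Si}(\pi)+16\operatorname{Si}(2\pi)+9\operatorname{Si}(3\pi)$ and $\operatorname{Si}$ is the sine integral. Thus
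$$
S\Big(-\frac{\pi^2}4-\eps\Big)=S-\Big(\frac3S\Big)^{1/2}\Big(\frac{2}{\pi^2}\,\eps^2+\frac{\Sigma-8\pi}{2\pi^5}\,\eps^3+\frac{64}{\pi^6}\,\eps^4\ln\eps\Big)+\mathcal O(\eps^4)\,.
$$
\end{example}

For analytic potentials both hypotheses of Theorem \ref{main} can be dropped if we allow fractional powers. By a \emph{Puiseux function} we mean a function which for large $L$ is the sum of a convergent series $\sum_{k\ge k_0}c_kL^{-k/d}$ with $k_0\in\mathbb Z$ and $d\in\mathbb N$.

\begin{thm}\label{analytic}
Assume that $a$ and $V$ are real-analytic near $\mathcal N_a$. Then either $S(a+\eps V)=S$ for all small $\eps>0$, or there are rational numbers $2\le\gamma_0<\gamma_1<\dots$ tending to infinity and Puiseux functions $p_j$, with $p_0$ a positive constant, such that, for every $N$,
$$
S(a+\eps V)=S-\sum_{\gamma_j\le N}\eps^{\gamma_j}\,p_j(|\ln\eps|)+\mathcal O(\eps^N)\qquad\text{as }\eps\to0+\,.
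$$
\end{thm}

This covers the original problem of \cite{BrNi}, where $a$ is the critical constant and $V=-1$, on every bounded $C^2$ domain. It also covers the borderline case $q_*=0$.

Both theorems follow from an exact formula, which needs nothing beyond Assumption \ref{ass}. For $x$ near $\mathcal N_a$ and small $\eps\ge0$ let
$$
\mu_\eps(x):=\frac{\max\{0,-\phi_{a+\eps V}(x)\}}{|a(x)+\eps V(x)|^{1/2}}\,.
$$

\begin{thm}\label{exact}
For every sufficiently small compact neighborhood $K$ of $\mathcal N_a$ there is a function $\Psi(x,\eps,\mu,\theta)$, of class $C^\infty$ near $K\times\{0\}\subset\R^3\times\R^3$, such that for all small $\eps>0$
\begin{equation}\label{formula}
S(a+\eps V)=S-2\,(3/S)^{1/2}\max_{x\in K}\ \mu_\eps(x)^2\,\Psi\big(x,\eps,\mu_\eps(x),\mu_\eps(x)^2\ln\mu_\eps(x)\big),
\end{equation}
with the convention $0\ln0=0$. It satisfies
\begin{equation}\label{Psi}
\Psi(x,\eps,0,\theta)=\mathcal T\Big(\frac{32\,\theta}{\pi^2}\Big)\qquad\text{and, for }x\in\mathcal N_a\,,\qquad\partial_\mu\Psi(x,0,0,0)=\frac{R_a(x)}{2\pi^3|a(x)|^{3/2}}\,.
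\end{equation}
If $a$ and $V$ are real-analytic near $\mathcal N_a$, then the Taylor coefficients of $\Psi$ at $\mu=\theta=0$ are real-analytic in $(x,\eps)$. Finally, if $S(a+\eps V)<S$, then the number of minimizers, up to constant multiples, is at most the number of maximum points in \eqref{formula}.
\end{thm}

\begin{rem}
The series in Theorems \ref{main} and \ref{analytic} are asymptotic. The leading logarithms \eqref{Peven} sum to a convergent series, but we do not know whether the full series converges, even for the ball.
\end{rem}

\subsection{Earlier work and method of proof}

The closest earlier result is \eqref{fkk}. Its authors remark that their iteration could in principle be continued, but we are not aware of a rigorous computation of any further term. The blow-up of solutions near the threshold has been determined to leading order in \cite{FKK2} for one bubble, in \cite{KoLa} for several bubbles and in \cite{ChPr} for non-coercive operators. Blowing-up solutions are constructed in \cite{dPDoMu,MuSa,LVWW} by finite-dimensional reduction, using the terms of first and second order in the concentration scale. Formal asymptotics for the ball and the cube appear in \cite{BuHu,BuHuWa}.

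We start in Section \ref{sec:red} from a Lyapunov--Schmidt reduction in the tradition of \cite{Re,dPDoMu}. From \cite{FKK} we take the fact that minimizers concentrate on $\mathcal N_a$. The main task is then to understand the reduced energy as the concentration scale $t$ tends to zero. In Sections \ref{sec:aux} and \ref{sec:all} we expand it by the classical method of matched asymptotic expansions; see \cite{Il}. A resonance between the potential and the quintic term produces logarithms, and we show that each of them is accompanied by a factor $t^2$. In Section \ref{sec:log} we show that the highest powers of the logarithm obey a Hamiltonian system with one degree of freedom. The idea of summing secular terms through an amplitude equation is familiar from the multiple scale and renormalization group methods; see \cite{ChGoOo}. The theorems are deduced in Section \ref{sec:proofs}.

\subsection{Notation}

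We write $b:=a+\eps V$ and $p:=(x,\eps)\in\mathcal P:=\mathcal U\times(-\eps_0,\eps_0)$. Here $\mathcal U\Subset\Omega$ is an open neighborhood of $\mathcal N_a$. We choose $\mathcal U$ and $\eps_0$ so small that $a$ and $V$ are smooth near $\overline{\mathcal U}$, that $b$ is negative and bounded away from zero there, and that $-\Delta+b$ is uniformly coercive. We abbreviate
$$
m:=-\phi_b(x)\,,\qquad b_0:=b(x)\,.
$$
The word \emph{regular} means $C^\infty$ in general. If $a$ and $V$ are real-analytic near $\overline{\mathcal U}$, it means real-analytic. The ring of regular functions on $\mathcal P$ is denoted by $\mathcal C$. Estimates are locally uniform in $p$. Functions in $H^1_0(\Omega)$ are extended by zero, and $\|u\|:=\|\nabla u\|_{L^2(\R^3)}$.

\section{\bf The reduced energy}\label{sec:red}

\subsection{Reduction to four parameters}

Let $U(z):=(1+|z|^2)^{-1/2}$ and $U_{x,t}(y):=t^{-1/2}U((y-x)/t)$. Then $-\Delta U=3U^5$ and $\int U^6=\pi^2/4=(S/3)^{3/2}$. The kernel of $\mathcal L:=-\Delta-15U^4$ in $\dot H^1(\R^3)$ is spanned by
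$$
Z^0:=-\tfrac12U-z\cdot\nabla U=\frac{|z|^2-1}{2(1+|z|^2)^{3/2}}\,,\qquad Z^k:=-\partial_kU\,,\quad k=1,2,3\,;
$$
see \cite[App.~D]{Re}. These functions and $U$ are linearly independent on the unit ball $B_1$, so we can fix $\zeta=(\zeta^0,\dots,\zeta^3)\in C_c^\infty(B_1;\R^4)$ with
$$
\int\zeta^kU=0\,,\qquad\int\zeta^kZ^l=\delta_{kl}\,.
$$
By the Fredholm alternative, for each $g\in\dot H^{-1}(\R^3)$ there is exactly one pair $(f,c)\in\dot H^1(\R^3)\times\R^4$ with
\begin{equation}\label{lin}
\mathcal Lf=g+c\cdot\zeta\,,\qquad\int\zeta f=0\,.
\end{equation}
Put $\zeta_{x,t}(y):=t^{-5/2}\zeta((y-x)/t)$ and define $\mathcal F_{p,t}:H^1_0(\Omega)\times\R^4\to H^{-1}(\Omega)\times\R^4$ by
$$
\mathcal F_{p,t}(u,c):=\Big(-\Delta u+bu-3u^5-c\cdot\zeta_{x,t}\,,\ \int\zeta_{x,t}u\Big).
$$

\begin{prop}\label{LS}
There are $\delta,t_0>0$ such that for $p\in\mathcal P$ and $0<t<t_0$ the map $\mathcal F_{p,t}$ has exactly one zero $(u_{p,t},c_{p,t})$ in $\mathcal V_{x,t}:=\{(u,c):\|u-U_{x,t}\|+|c|<\delta\}$, and
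\begin{equation}\label{stab}
\|u-u_{p,t}\|+|c-c_{p,t}|\le C\,\|\mathcal F_{p,t}(u,c)\|_{H^{-1}\times\R^4}\qquad\text{for all }(u,c)\in\mathcal V_{x,t}\,.
\end{equation}
This zero is smooth in $(p,t)$, its derivatives of order $k$ are $\mathcal O(t^{-k})$, and $\|u_{p,t}-U_{x,t}\|\to0$ as $t\to0$.
\end{prop}

\begin{proof}
The operator $\mathcal A(w,e):=(-\Delta w+bw-15U_{x,t}^4w-e\cdot\zeta_{x,t},\int\zeta_{x,t}w)$ is Fredholm of index zero. We claim that it has a uniformly bounded inverse for small $t$. Otherwise there is a sequence along which $t\to0$, $\|w\|+|e|=1$ and $\mathcal A(w,e)\to0$. Every weak limit point of $(t^{1/2}w(x+t\,\cdot),e)$ solves \eqref{lin} with $g=0$ and therefore vanishes. Hence $e\to0$ and $\int U_{x,t}^4w^2\to0$. Testing with $w$ gives $\int(|\nabla w|^2+bw^2)\to0$, which contradicts coercivity.

On the convex set $\mathcal V_{x,t}$ the differential of $\mathcal F_{p,t}$ differs from $\mathcal A$ by $\mathcal O(\delta)$. So $\mathrm{id}-\mathcal A^{-1}\mathcal F_{p,t}$ has Lipschitz constant at most $1/2$ there if $\delta$ is small. If $\chi\in C_c^\infty(\Omega)$ equals one near $\overline{\mathcal U}$, then $\|\chi U_{x,t}-U_{x,t}\|\to0$ and $\mathcal F_{p,t}(\chi U_{x,t},0)\to0$ as $t\to0$. The contraction principle gives the zero, its convergence and \eqref{stab}. Finally, $\mathcal F_{p,t}$ is polynomial in $(u,c)$, and its derivatives of order $k$ in $(p,t)$ are $\mathcal O(t^{-k})$. Implicit differentiation gives the remaining bounds.
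\end{proof}

The \emph{reduced energy} is $J(p,t):=\int_\Omega u_{p,t}^6$. It tends to $\pi^2/4$ as $t\to0$. Testing the equation with $u=u_{p,t}$, we find
$$
\mathcal S_b[u]=3J^{2/3}\,,\qquad J=\frac12\int_\Omega(|\nabla u|^2+bu^2-u^6)\,.
$$
Differentiating the second identity and the constraint gives $\partial_tJ=c_{p,t}\cdot\int\zeta_{x,t}\,\partial_tu=-c_{p,t}\cdot\int u\,\partial_t\zeta_{x,t}$. With $\zeta_*:=\frac52\zeta+z\cdot\nabla\zeta$ this reads
\begin{equation}\label{dJ}
t\,\partial_tJ=c_{p,t}\cdot\int\zeta_*(z)\,t^{1/2}u_{p,t}(x+tz)\,dz\,.
\end{equation}
We note that $\int\zeta_*U=\int\zeta Z^0=(1,0,0,0)$.

\begin{prop}\label{minJ}
Let $K\subset\mathcal U$ be a compact neighborhood of $\mathcal N_a$ and let $0<t_1<t_0$. For all small $\eps>0$,
$$
S(a+\eps V)=\inf\{3J(x,\eps,t)^{2/3}:\ x\in K,\ 0<t\le t_1\}\,.
$$
If $S(a+\eps V)<S$, then every minimizer is a multiple of $u_{p,t}$ for some $(x,t)$ realizing this infimum.
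\end{prop}

\begin{proof}
The inequality $\le$ is clear, and if $S(b)=S$ we get equality by letting $t\to0$. By concavity in $\eps$ we may therefore assume that $S(a+\eps V)<S$ for all $\eps>0$. Then minimizers exist, by the argument of \cite[Lem.~1.2]{BrNi}. We normalize them so that $-\Delta u_\eps+bu_\eps=3u_\eps^5$, whence $\int u_\eps^6\to(S/3)^{3/2}$. By \cite[Props.~3.1, 4.1, 5.1]{FKK}, every sequence of minimizers with $\eps\to0$ has a subsequence along which, after a possible change of sign,
$$
\|u_\eps-U_{x_\eps,t_\eps}\|\to0\,,\qquad t_\eps\to0\,,\qquad x_\eps\to x_0\in\mathcal N_a\,.
$$
The maps $(z,\tau)\mapsto\int\zeta_{x_\eps+t_\eps z,\,t_\eps\tau}\,u_\eps$ then converge in $C^1$, near $(0,1)$, to $\int\zeta_{z,\tau}U$. The limit vanishes at $(0,1)$ and has an invertible differential there. Hence the maps have zeros tending to $(0,1)$, and after modifying $x_\eps$ and $t_\eps$ we have in addition $\int\zeta_{x_\eps,t_\eps}u_\eps=0$. Thus $(u_\eps,0)$ is the zero from Proposition \ref{LS}.
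\end{proof}

\subsection{Statement of the expansion}

The next three sections are devoted to the following result.

\begin{thm}\label{thmJ}
There are $F_1,F_2,F_3\in C^\infty(\mathcal P\times(-t_0,t_0)\times\R)$ such that, with $\eta=t^2\ln t$ and $F_k=F_k(p,t,\eta)$, for all small $t>0$,
\begin{equation}\label{Jexp}
J(p,t)=\frac{\pi^2}4-\frac{2\pi\,m\,t}{(1+32\,b_0\,\eta)^{1/2}}-\pi^2b_0\,t^2+t\,m^3F_1+t^2m^2F_2+t^3F_3\,.
\end{equation}
The function $m$ and the Taylor coefficients of the $F_k$ at $t=\eta=0$ belong to $\mathcal C$. If $m(p)=0$, then $F_3(p,0,0)=-\frac12R_b(x)$.
\end{thm}

\section{\bf Auxiliary facts}\label{sec:aux}

In Sections \ref{sec:aux}--\ref{sec:log} we place the origin at $x$ and write $r=|y|$, $\omega=y/r$ and $s=\ln r$.

\subsection{Formal solutions}

A \emph{term of degree $n\in\mathbb Z$} is a finite sum of functions $r^nY(\omega)P(s)$, with $Y$ a spherical harmonic and $P$ a polynomial. A \emph{series} is a formal sum $f=\sum_{n\ge n_0}f_n$, where $f_n$ is a term of degree $n$. It is \emph{log-free} if $s$ does not occur in it. The series form an algebra, which contains the Taylor series $\hat b=\sum_{k\ge0}r^kb_k(\omega)$ of $b$. We put $A:=-\Delta+\hat b$. If $Y$ has order $\ell$, then
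\begin{equation}\label{lap}
\Delta(r^nYP)=r^{n-2}\,Y\,(\partial_s+n-\ell)(\partial_s+n+\ell+1)P\,.
\end{equation}
Thus $\Delta$ maps the terms of degree $n$ onto those of degree $n-2$, and the harmonic terms are exactly $r^\ell Y$ and $r^{-\ell-1}Y$. Moreover, the formal derivative $\partial_s$, which acts on $P$ only, commutes with $A$.

For a log-free series $f$ we denote by $\Res f$ the mean of $f_{-3}$ over the unit sphere.

\begin{lem}\label{formal}
(a) Every harmonic term is the lowest term of an element of $\ker A$, and every element of $\ker A$ is log-free.

(b) If $h\in\ker A$ and $f$ is log-free, then $\Res(h\,Af)=0$.

(c) Let $\mathcal K$ be the space of $f\in\ker A$ without terms of degree less than $-1$. Each $f\in\mathcal K$ has the form
\begin{equation}\label{ab}
f=\alpha\,r^{-1}+\beta+\big(\tfrac12b_0\,\alpha\,r+\gamma\cdot y\big)+f_2+\dots
\end{equation}
with $\alpha,\beta\in\R$ and $\gamma\in\R^3$, where $f_2$ has spherical mean $\frac16b_0\beta r^2$. All pairs $(\alpha,\beta)$ occur, and
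\begin{equation}\label{ham}
\tfrac12\Res(f^6)=\mathcal H(\alpha,\beta):=8\,b_0\,\alpha^5\beta+10\,\alpha^3\beta^3\,.
\end{equation}
\end{lem}

\begin{proof}
(a) Consider the span of the functions $r^nY$, with $Y$ of order $\ell$, for which $n-\ell\in\{0,2,4,\dots\}$, and the span of those for which $n+\ell\in\{-1,1,3,\dots\}$. Each harmonic term lies in one of these spaces. Both are stable under multiplication by polynomials, because $\omega_kY$ is a sum of harmonics of orders $\ell\pm1$. In both spaces the factor in $\Delta(r^{n+2}Y)=(n+2-\ell)(n+3+\ell)\,r^nY$ is non-zero. So, starting from a harmonic term, the equation $\Delta h=\hat bh$ can be solved degree by degree within the same space. This gives a log-free $h$. The lowest term of an arbitrary $f\in\ker A$ is harmonic. Subtracting the corresponding $h$ and iterating, we see that $f$ is log-free.

(b) We have $h\,Af=\operatorname{div}(f\nabla h-h\nabla f)$. Its term of degree $-3$ is the divergence of a vector field homogeneous of degree $-2$. The flux of such a field through $\partial B_r$ is independent of $r$, so the divergence has spherical mean zero.

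(c) The terms $f_{-1}$ and $f_0$ are harmonic, $\Delta f_1=b_0\alpha/r$, and $\Delta f_2=b_0\beta+\alpha\,b_1(\omega)$ with $b_1$ odd. This gives \eqref{ab}, and all pairs occur by (a). Finally,
$$
\Res(f^6)=6\alpha^5\cdot\tfrac16b_0\beta+30\alpha^4\beta\cdot\tfrac12b_0\alpha+20\alpha^3\beta^3\,.\qedhere
$$
\end{proof}

\subsection{Solutions with a prescribed principal part}

Let $f$ be smooth in a punctured neighborhood of $0$. We say that $f$ \emph{has the expansion} $\hat f=\sum f_n$ if, for every $M\ge0$, the remainder $f-\sum_{n\le M}f_n$ extends to a $C^M$ function whose derivatives up to order $M$ vanish at $0$. Expansions can be added, multiplied and differentiated.

An \emph{outer function} is a function on $\Omega\setminus\{0\}$ which is in $H^2$ away from $0$, vanishes on $\partial\Omega$ and has an expansion. Its \emph{principal part} is the sum of its terms of negative degree.

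An \emph{inner function} is a smooth function $f(z)$ on $\R^3$ whose Kelvin transform $f^*(y)=|y|^{-1}f(y/|y|^2)$ has an expansion. Thus $f$ has an expansion $\hat f=\sum_{n\le n_0}f_n$ at infinity, with terms built from $|z|^nY(\omega)P(\ln|z|)$. Its \emph{principal part} is the sum of its terms of non-negative degree. Both classes of functions are closed under products.

\begin{lem}\label{solve}
(a) Let $g$ be an outer function and $\sigma$ a finite sum of terms of negative degree such that $A\sigma-\hat g$ has no terms of degree less than $-2$. Then there is exactly one outer function $f$ with principal part $\sigma$ and $(-\Delta+b)f=g$ in $\Omega\setminus\{0\}$.

(b) Let $g$ be an inner function and $\sigma$ a finite sum of terms of non-negative degree such that the expansion of $\mathcal L\sigma-g$ at infinity has no terms of degree greater than $-3$. Then there is exactly one solution $(f,c)$ of \eqref{lin} in which $f$ is an inner function with principal part $\sigma$.
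\end{lem}

\begin{proof}
(a) Terms of non-negative degree belong to $H^1$ near $0$, and a point has zero capacity. So the difference of two solutions is a weak solution in $H^1_0(\Omega)$ of the homogeneous equation, and it vanishes.

By \eqref{lap} we can add terms of degree $0,1,2,\dots$ to $\sigma$ to obtain a series $\varphi$ with $A\varphi=\hat g$. Let $\varphi^M$ be its truncation at degree $M\ge2$, and let $\chi$ be a cut-off function equal to one near $0$. Then $e_M:=g-(-\Delta+b)(\chi\varphi^M)$ lies in $L^2(\Omega)$ and is $C^{M-2}$ near $0$. By elliptic regularity, $w_M:=(-\Delta+b)^{-1}e_M$ lies in $H^2\cap H^1_0(\Omega)$ and is $C^{M-1}$ near $0$. The function $f:=\chi\varphi^M+w_M$ solves the equation, and it is independent of $M$ by the uniqueness argument. Taylor's formula for $w_M$, with $M$ arbitrary, shows that $f$ has an expansion with principal part $\sigma$.

(b) The Kelvin transform preserves $\dot H^1(\R^3)$, exchanges the degrees $n$ and $-1-n$, and satisfies $\mathcal Lf^*=|y|^{-4}(\mathcal Lf)^*$. So the construction of $\varphi$ and the regularity argument in (a) apply to $f^*$, with $-15U^4$ in place of $b$. Instead of inverting $-\Delta+b$ we use the unique solvability of \eqref{lin} in $\dot H^1(\R^3)$, taking a cut-off function which equals one near infinity and vanishes on $B_1$.
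\end{proof}

Part (a) with $g=0$ and $\sigma=1/r$ yields $G:=G_b(0,\cdot)$. Hence $\hat G\in\mathcal K$, with $(\alpha,\beta)=(1,m)$. If $m=0$, then by \eqref{ab} the spherical mean of $G^6$ is $r^{-6}+3b_0r^{-4}+\mathcal O(r^{-2})$. This shows that the limit \eqref{defR} exists.

In part (b), suppose that the spherical mean of $\sigma$ is $\sigma_1|z|+\sigma_0$ with constants $\sigma_0,\sigma_1$. We multiply \eqref{lin} by $Z^0=\frac1{2|z|}+\mathcal O(|z|^{-3})$ and apply Green's formula on $B_\rho$. This gives
\begin{equation}\label{mult}
c^0=-2\pi\sigma_0-\lim_{\rho\to\infty}\Big(\int_{B_\rho}gZ^0\,dz+4\pi\sigma_1\rho\Big).
\end{equation}

\section{\bf An expansion to all orders}\label{sec:all}

\subsection{Matching}

We will approximate $u_{p,t}(y)$ by $t^{-1/2}I(y/t)$ near the origin and by $t^{1/2}O(y)$ away from it. Let $L$ be an indeterminate, which stands for $\ln t$. We look for formal power series
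$$
I=\sum_{i\ge0}t^iI_i\,,\qquad c=\sum_{i\ge1}t^ic_i\,,\qquad O=\sum_{j\ge0}t^jO_j\,,
$$
where $I_i$, $c_i$ and $O_j$ are polynomials in $L$ whose coefficients are inner functions, vectors in $\R^4$ and outer functions, respectively. They should satisfy $I_0=U$ and
\begin{gather}
-\Delta I+t^2\,\hat b(tz)\,I=3I^5+c\cdot\zeta\,,\qquad\int\zeta I=0\,,\label{inner}\\
(-\Delta+b)\,O=3t^2O^5\quad\text{in }\Omega\setminus\{0\}\,,\label{outer}\\
\hat I(z)=t\,\hat O(tz)\,,\qquad\text{where }s=\ln|z|+L\,.\label{match}
\end{gather}
Condition \eqref{match} means that there are functions $v_{ij}(\omega,s,L)$, $i,j\ge0$, with
\begin{equation}\label{vij}
\hat I_i=\sum_{j\ge0}|z|^{i-j-1}v_{ij}(\omega,\ln|z|+L,L)\,,\qquad\hat O_j=\sum_{i\ge0}r^{i-j-1}v_{ij}(\omega,s,L)\,.
\end{equation}

\begin{prop}\label{matching}
Such series exist, $O_0=G$, and
\begin{enumerate}
\item[(i)] for $i\ge1$, $I_i$ and $c_i$ have degree at most $(i-1)/2$ in $L$;
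\item[(ii)] $O_j$ has degree at most $j/2$ in $L$, and $\hat O_j$ has total degree at most $j/2$ in $(s,L)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1. Construction.} Insert the first formula of \eqref{vij} into \eqref{inner}, or the second into \eqref{outer}, and compare the terms of degree $n-2$ at order $t^i$ or $t^j$, respectively, where $n=i-j-1$. In both cases one obtains the same relation
\begin{equation}\label{rec}
-\big((\partial_s+n)(\partial_s+n+1)+\Delta_\omega\big)v_{ij}+\sum_{k\ge0}b_k\,v_{i-2-k,\,j}=3\sum_{\substack{i_1+\dots+i_5=i\\ j_1+\dots+j_5=j-2}}v_{i_1j_1}\cdots v_{i_5j_5}\,,
\end{equation}
in which coefficients with a negative index are zero. It involves only $v_{i'j'}$ with $i'\le i$ and $j'\le j$.

We construct the functions in the order $I_0,O_0,I_1,O_1,\dots$, in such a way that $I_i$ and $O_j$ give the same $v_{ij}$ whenever both are defined.

Suppose that $I_0,\dots,I_j$ and $O_0,\dots,O_{j-1}$ are known. At order $t^j$, equation \eqref{outer} reads $(-\Delta+b)O_j=g$ with a known $g$. We prescribe the principal part $\sum_{i\le j}r^{i-j-1}v_{ij}$, where $v_{ij}$ is read off from $I_i$. The hypothesis of Lemma \ref{solve}(a) is then \eqref{rec} for $i\le j$. It holds because $I_0,\dots,I_j$ solve their equations. Applying the lemma to each power of $L$, we obtain $O_j$. For $j=0$ this gives $G$.

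Suppose next that $I_0,\dots,I_{i-1}$ and $O_0,\dots,O_{i-1}$ are known. At order $t^i$, equation \eqref{inner} is of the form \eqref{lin} for $(I_i,c_i)$ with a known $g$. We prescribe the principal part $\sum_{j<i}|z|^{i-j-1}v_{ij}$, where $v_{ij}$ is read off from $O_j$. The hypothesis of Lemma \ref{solve}(b) is \eqref{rec} for $j<i$. It holds because $O_0,\dots,O_{i-1}$ solve their equations. This defines $I_i$ and $c_i$.

\emph{Step 2. The degrees.} We argue by induction in the same order. By (i) for smaller indices and (ii) for $j<i$, the source and the principal part in the problem for $I_i$ have degree at most $(i-1)/2$ in $L$ at fixed $z$. Uniqueness in Lemma \ref{solve}(b) gives (i).

To prove (ii), let $d=\lfloor j/2\rfloor$. By induction, the source in the equation for $O_j$ has degree at most $d-1$ in $L$, and its expansion has total degree at most $d-1$ in $(s,L)$. (For $d=0$ the source vanishes.) So every derivative of $\hat O_j$ of order $d$ in $(s,L)$ has coefficients in $\ker A$, and is independent of $s$ by Lemma \ref{formal}(a). Hence all derivatives of order $d+1$ vanish, except possibly
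$$
\partial_L^{d+1}\hat O_j=(\partial_L+\partial_s)^{d+1}\hat O_j\,.
$$
Now $\partial_L+\partial_s$ is the derivative in $L$ at fixed $\ln|z|$, and $I_0,\dots,I_j$ have degree at most $d$ in $L$. Therefore $\partial_L^{d+1}O_j$ has principal part zero. It solves the homogeneous equation, so it vanishes by Lemma \ref{solve}(a).
\end{proof}

The following fact is proved in Appendix \ref{app}.

\begin{lem}\label{param}
The coefficients of $c_i$, of $\int\zeta_*I_i$ and of $v_{ij}$ depend regularly on $p$. In particular, $m\in\mathcal C$. The bounds on $I_i$, on $O_j$ and on the remainders in their expansions are locally uniform in $p$.
\end{lem}

\subsection{Justification of the expansion}

\begin{prop}\label{justify}
With $L=\ln t$, the formal series $E:=c\cdot\int\zeta_*I$ is an asymptotic expansion of $t\,\partial_tJ$ to all orders as $t\to0$.
\end{prop}

\begin{proof}
Let $I^{(N)},c^{(N)},O^{(N)}$ be the truncations after the order $t^N$, $N\ge2$, with $L=\ln t$. Let $\chi\in C_c^\infty(B_2)$ equal one on $B_1$ and put
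$$
u^{(N)}(y):=\chi(y/\sqrt t)\,t^{-1/2}I^{(N)}(y/t)+\big(1-\chi(y/\sqrt t)\big)\,t^{1/2}O^{(N)}(y)\,.
$$
Then $u^{(N)}\in H^1_0(\Omega)$ and $\int\zeta_{0,t}u^{(N)}=0$. In this proof $\lesssim$ denotes an inequality up to a constant times a power of $|\ln t|$. Put $\rho:=r+t$. By \eqref{vij},
$$
t^{i-1/2}|I_i(y/t)|\lesssim t^{1/2}\rho^{i-1}\quad(r\le2\sqrt t)\,,\qquad t^{j+1/2}|O_j(y)|\lesssim t^{1/2}r^{-1}(t/r)^j\quad(r\ge\sqrt t)\,.
$$
In a fixed neighborhood of the origin a derivative costs a factor $\rho^{-1}$, and outside of it the $O_j$ are in $H^2$. It follows that $\|u^{(N)}-U_{0,t}\|\to0$. So $(u^{(N)},c^{(N)})\in\mathcal V_{0,t}$ for small $t$.

We estimate $-\Delta u+bu-3u^5-c^{(N)}\cdot\zeta_{0,t}$ for $u=u^{(N)}$. For the inner piece alone, all orders up to $t^N$ in \eqref{inner} cancel. What is left, including the Taylor remainder of $b$, is $\lesssim t^{1/2}\rho^{N-2}\lesssim t^{(N-1)/2}$ for $r\le2\sqrt t$. For the outer piece alone, \eqref{outer} leaves an error $\lesssim t^{1/2}r^{-3}(t/r)^{N+1}\lesssim t^{(N-1)/2}$ for $r\ge\sqrt t$. For $\sqrt t\le r\le2\sqrt t$ both pieces are $\lesssim1$, and by \eqref{vij} both equal
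$$
t^{1/2}r^{-1}\sum_{i,j\le N}r^i(t/r)^j\,v_{ij}
$$
up to an error $\lesssim t^{(N+1)/2}$ whose gradient is $\lesssim t^{N/2}$. So the cut-off also contributes $\lesssim t^{(N-1)/2}$.

By \eqref{stab} we conclude that $\|u_{p,t}-u^{(N)}\|+|c_{p,t}-c^{(N)}|=\mathcal O(t^{N/2-1})$. Since $N$ is arbitrary, the assertion follows from \eqref{dJ}.
\end{proof}

\section{\bf The leading logarithms}\label{sec:log}

We introduce $\xi:=t^2s$ and $\eta:=t^2L$ and write $t^js^kL^l=t^{j-2k-2l}\xi^k\eta^l$. By Proposition \ref{matching}, $\hat O$ is a formal power series in $(t,\xi,\eta)$ whose coefficients are log-free series. Similarly, $O$, $(I-U)/t$ and $c/t$ are formal power series in $(t,\eta)$, and $E\in t\,\mathcal C[[t,\eta]]$. In all congruences below, $t$, $\xi$ and $\eta$ are \emph{independent} variables. In particular, $\eta$ is not a multiple of $t$.

The main result of this section is the following.

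\begin{prop}\label{leading}
Let $\mathcal I\subset\mathcal C[[t,\eta]]$ be the ideal generated by $tm^3$, $t^2m^2$ and $t^3$. Then
$$
E\equiv-2\pi\,m\,t\,(1+32\,b_0\eta)^{-3/2}-2\pi^2b_0\,t^2\pmod{\mathcal I}\,.
$$
\end{prop}

\subsection{A Hamiltonian system}

Let $\Lambda$ be the class of $\hat O$ modulo $t^2$.

\begin{lem}\label{system}
All coefficients of $\Lambda$ belong to $\mathcal K$. The corresponding series $\alpha,\beta$ from \eqref{ab} satisfy, modulo $t^2$,
\begin{equation}\label{ode}
\partial_\xi\alpha=8b_0\alpha^5+30\alpha^3\beta^2\,,\qquad\partial_\xi\beta=-(40b_0\alpha^4+30\alpha^2\beta^2)\,\beta\,,\qquad(\beta-m\alpha)|_{\xi=0}=0\,.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1.} Let $\mathcal D:=r^{-2}(2r\partial_r+1)$. For a log-free $f$ and a polynomial $P(s)$ we have $A(Pf)=P\,Af-P'\mathcal Df-P''r^{-2}f$. Therefore \eqref{outer} becomes
$$
A\hat O=t^2\big(\mathcal D\,\partial_\xi\hat O+3\hat O^5\big)+t^4r^{-2}\partial_\xi^2\hat O\,,
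$$
where now $A$ and $\mathcal D$ act only on the log-free coefficients. Thus $A\Lambda=0$. By Lemma \ref{formal}(b), after division by $t^2$,
\begin{equation}\label{solv}
\Res\big(h\,(\mathcal D\,\partial_\xi\Lambda+3\Lambda^5)\big)\equiv0\pmod{t^2}\qquad\text{for all }h\in\ker A\,.
\end{equation}

\emph{Step 2.} Write $\Lambda=\sum_k(\xi-\eta)^k\Lambda_k(t,\eta)$. We show by induction that the coefficients of $\Lambda_k$ lie in $\mathcal K$.

Setting $\xi=\eta$ means setting $\ln|z|=0$. So, by \eqref{match}, on the unit sphere the term of degree $n$ of $\hat O|_{\xi=\eta}$ is $t^{-n-1}$ times that of $\hat I$. For $n\le-3$ this is a multiple of $t^2$. The same is true for $n=-2$, since $I\equiv U$ modulo $t$ and $\hat U$ has no term of degree $-2$. This settles $k=0$.

Suppose the claim holds up to $k$, and let $h\in\ker A$ have only terms of positive degree. Then $h\in\mathcal K$ with $\alpha=\beta=0$. Polarizing \eqref{ham}, we see that the product of $h$ with any five elements of $\mathcal K$ has residue zero. So \eqref{solv} gives $\Res(h\,\mathcal Df)=0$ for every coefficient $f$ of $\Lambda_{k+1}$. If $f\notin\mathcal K$, then its lowest term is $r^{-\ell-1}Y$, with $Y\ne0$ of order $\ell\ge1$. We choose $h$ with lowest term $r^\ell Y$. Then $\Res(h\,\mathcal Df)$ is $-(2\ell+1)$ times the mean of $Y^2$, a contradiction.

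\emph{Step 3.} For $h\in\mathcal K$ with parameters $(\alpha_h,\beta_h)$, formulas \eqref{ab} and \eqref{ham} turn \eqref{solv} into
$$
\alpha_h\,\partial_\xi\beta-\beta_h\,\partial_\xi\alpha+\alpha_h\,\partial_\alpha\mathcal H+\beta_h\,\partial_\beta\mathcal H\equiv0\,.
$$
Since $(\alpha_h,\beta_h)$ is arbitrary, we obtain the two differential equations. Finally, modulo $t^2$ the series $O$ solves $(-\Delta+b)O=0$ and has the expansion $\Lambda|_{\xi=0}$. By uniqueness in Lemma \ref{solve}(a) it equals $\alpha|_{\xi=0}\,G$. This gives the condition at $\xi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{leading}]
\emph{Step 1. The inner problem.} Let $\alpha_*,\beta_*$ be the values of $\alpha,\beta$ at $\xi=\eta$. Write
$$
\beta_*=\beta_0+t\beta_1\,,\qquad I\equiv U+tI_{[1]}+t^2I_{[2]}\,,\qquad c\equiv tc_{[1]}+t^2c_{[2]}\pmod{t^3}\,,
$$
with coefficients that are power series in $\eta$. By \eqref{match}, $\hat I(z)$ is obtained from $t\hat O(tz)$ by substituting $\xi=\eta+t^2\ln|z|$. Hence the coefficient of $|z|^{-1}$ in $\hat I$ is $\alpha_*$ modulo $t^2$, and in particular $\alpha_*\equiv1$ modulo $t$. By \eqref{ab}, the principal part of $I_{[1]}$ is $\beta_0$, and that of $I_{[2]}$ has spherical mean $\frac12b_0|z|+\beta_1$.

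By \eqref{inner}, $(I_{[1]},c_{[1]})$ solves \eqref{lin} with $g=0$. It is therefore $\beta_0$ times the solution $(\psi,c_\psi)$ with $g=0$ and principal part $1$, which does not depend on $p$. By \eqref{mult}, $c_\psi^0=-2\pi$. If $\kappa$ is the coefficient of $|z|^{-1}$ in $\hat\psi$, then
\begin{equation}\label{alphastar}
\alpha_*\equiv1+\kappa\,t\,\beta_*\pmod{t^2}\,.
\end{equation}
Next, $(I_{[2]},c_{[2]})$ solves \eqref{lin} with $g=-b_0U+30\beta_0^2\,U^3\psi^2$. The function $U^3\psi^2Z^0$ is integrable, and
$$
\int_{B_\rho}UZ^0\,dz=2\pi\int_0^\rho\frac{r^2(r^2-1)}{(1+r^2)^2}\,dr=2\pi\rho-2\pi^2+o(1)\,.
$$
So \eqref{mult} gives $c_{[2]}^0=-2\pi\beta_1-2\pi^2b_0+\mathrm{const}\cdot\beta_0^2$. Since $\int\zeta_*U=(1,0,0,0)$, there is a number $\kappa'$, independent of $p$, such that
\begin{equation}\label{Ebeta}
E\equiv-2\pi\,t\,\beta_*-2\pi^2b_0\,t^2+\kappa'\,t^2\beta_*^2\pmod{t^3}\,.
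\end{equation}

\emph{Step 2. Integration of \eqref{ode}.} The second and third equations in \eqref{ode} give $\beta=m\tilde\beta$, where
$$
\tilde\beta:=\alpha|_{\xi=0}\,\exp\Big(-\int_0^\xi(40b_0\alpha^4+30\alpha^2\beta^2)\,d\xi'\Big)
$$
is a formal series with coefficients in $\mathcal C$. Modulo $t^2$, $tm$ and $m^2$, equations \eqref{ode} and \eqref{alphastar} now yield
$$
\partial_\xi\alpha\equiv8b_0\alpha^5\,,\qquad\alpha_*\equiv1\,,\qquad\partial_\xi\tilde\beta\equiv-40b_0\alpha^4\tilde\beta\,.
$$
Therefore $\alpha^{-4}\equiv1+32b_0(\eta-\xi)$, and $\alpha^5\tilde\beta$ is independent of $\xi$. Comparing $\xi=\eta$ with $\xi=0$, we obtain
$$
\tilde\beta|_{\xi=\eta}\equiv\alpha^6|_{\xi=0}\equiv(1+32b_0\eta)^{-3/2}\,.
$$
Inserting $\beta_*=m\tilde\beta|_{\xi=\eta}$ into \eqref{Ebeta} completes the proof.
\end{proof}

\subsection{The term of order three}

We return to the original grading by powers of $t$, with coefficients polynomial in $L$.

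\begin{lem}\label{third}
If $m(p)=0$, then the coefficient of $t^3$ in $E$ is $-\frac32R_b(x)$.
\end{lem}

\begin{proof}
The principal part of $I_1$ is $m=0$, so $I_1=0$ and $c_1=0$. The coefficient in question is therefore $c_3^0$. Since $U=|z|^{-1}-\frac12|z|^{-3}+\dots$, we have $v_{01}=v_{11}=0$, and hence $O_1=0$. For the same reason the terms of $\hat O_2$ of degree $-3$ and $-2$ are $-\frac12r^{-3}$ and $0$. Let $P(s,L)$ be the spherical mean of its term $v_{32}$ of degree zero.

The pair $(I_3,c_3)$ solves \eqref{lin} with the odd source $g=-(\nabla b(0)\cdot z)\,U$. The principal part of $I_3$ is $|z|^2v_{30}+|z|v_{31}+v_{32}$. Here $v_{31}=0$, and $v_{30}$ has mean $b_0m/6=0$ by Lemma \ref{formal}(c). The spherical mean of the terms of degree $-2$ in \eqref{lin} gives $\partial_s(\partial_s+1)P=0$. So $P$ is independent of $s$, and \eqref{mult} gives $c_3^0=-2\pi P$.

To compute $P$ we use $(-\Delta+b)O_2=3G^5$ and Green's formula:
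$$
3\int_{\Omega\setminus B_\delta}G^6\,dy=\int_{\partial B_\delta}(G\,\partial_rO_2-O_2\,\partial_rG)\,.
$$
We compare the terms of order $\delta^0$. On the left we get $3R_b(x)$. On the right they come from the terms of $\hat G$ and $\hat O_2$ with degrees $(-1,0)$, $(0,-1)$, $(1,-2)$ and $(2,-3)$. The first pair contributes $4\pi P$. The other three contribute nothing, because $m=0$, $v_{12}=0$ and $v_{30}$ has mean zero. Thus $4\pi P=3R_b(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmJ}}

For $\eta=t^2\ln t$, the operator $t\frac d{dt}$ maps $t^n\eta^k$ to $(n+2k)t^n\eta^k+k\,t^{n+2}\eta^{k-1}$. It is triangular on the monomials with a given value of $n+2k$. Hence it is a $\mathcal C$-linear bijection of $t^n\mathcal C[[t,\eta]]$ for each $n\ge1$, and therefore of $\mathcal I$. It maps $t(1+32b_0\eta)^{-1/2}$ to $t(1+32b_0\eta)^{-3/2}$ modulo $t^3$.

We integrate the expansion of Proposition \ref{justify} from $t=0$ and use Proposition \ref{leading}. This gives \eqref{Jexp} as an asymptotic expansion to all orders, with formal series in $\mathcal C[[t,\eta]]$ in place of the $F_k$. By Borel's lemma there are smooth functions $F_k$ with these Taylor series. The difference $e(p,t)$ of the two sides of \eqref{Jexp} is then $\mathcal O(t^N)$ for every $N$. By Proposition \ref{LS}, its derivatives of order $k$ are $\mathcal O(t^{-k})$. Interpolation between $C^k$ norms on balls of radius $t/2$ shows that all its derivatives are $\mathcal O(t^N)$ for every $N$. So $t^{-3}e$, extended by zero to $t\le0$, is smooth and flat at $t=0$, and we add it to $F_3$. The value of $F_3(p,0,0)$ for $m=0$ follows from Lemma \ref{third}. \qed

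\section{\bf Proof of the main results}\label{sec:proofs}

Iterating the resolvent identity $G_b=G_a-\frac\eps{4\pi}G_aVG_b$ and restricting to the diagonal, we find
\begin{equation}\label{muexp}
\frac{m}{|b_0|^{1/2}}=-\frac{\phi_a(x)}{|b_0|^{1/2}}+\eps\,q(x)+\eps^2q_2(x)+\mathcal O(\eps^3)\,.
\end{equation}
Since $m\in\mathcal C$, the functions $\phi_a$, $q$ and $q_2$ are smooth in $\mathcal U$. The positive part of the left side is $\mu_\eps(x)$. As $\phi_a\ge0$, we have $\mu_\eps=\mathcal O(\eps)$.

\subsection{Proof of Theorem \ref{exact}}

\emph{Step 1. The size of $t$.} By Theorem \ref{thmJ}, if $K$, $t_1$ and $\eps$ are small enough, then for $x\in K$ and $0<t\le t_1$
$$
J-\pi^2/4=-2\pi\,m\,t\,(1+e_1)+\pi^2|b_0|\,t^2(1+e_2)\,,\qquad|e_1|,|e_2|\le1/100\,.
$$
If $m\le0$, the infimum of $J$ over $t$ is $\pi^2/4$, and it is not attained. If $m>0$, put $\mu=\mu_\eps(x)$ and $t=\tau\mu/(\pi|b_0|^{1/2})$. The right side becomes $\mu^2(-2\tau(1+e_1)+\tau^2(1+e_2))$. For small $\eps$ the range $\tau\le3/2$ is admissible, and comparison with $\tau=1$ shows that the infimum is attained, and only at points $\tau\in[\frac12,\frac32]$.

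\emph{Step 2. Minimization in $t$.} With $\theta=\mu^2\ln\mu$ we have
$$
m=\mu|b_0|^{1/2}\,,\qquad t=\frac{\tau\mu}{\pi|b_0|^{1/2}}\,,\qquad\eta=\frac{\tau^2}{\pi^2|b_0|}\Big(\theta+\mu^2\ln\frac{\tau}{\pi|b_0|^{1/2}}\Big).
$$
We insert these expressions into \eqref{Jexp} and regard $p,\mu,\theta,\tau$ as independent variables. The derivative of $3J^{2/3}$ at $J=\pi^2/4$ is $2(3/S)^{1/2}$. So
$$
3J^{2/3}=S-2\,(3/S)^{1/2}\mu^2\,W(p,\mu,\theta,\tau)\,,
$$
where $W$ is smooth for $\tau\in[\frac12,\frac32]$ and $(\mu,\theta)$ near zero, and
$$
W=2\tau\Big(1-\frac{32\,\theta}{\pi^2}\,\tau^2\Big)^{-1/2}-\tau^2-\mu\,\frac{\tau^3F_3(p,0,0)}{\pi^3|b_0|^{3/2}}+\mathcal O(\mu^2+|\mu\theta|)\,.
$$
At $\mu=\theta=0$ this is $2\tau-\tau^2$. For small $(\mu,\theta)$ the function $W$ is therefore strictly concave in $\tau$, and by the implicit function theorem its unique maximum point is a smooth function of $(p,\mu,\theta)$. We set $\Psi:=\max_\tau W$.

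Formula \eqref{formula} now follows from Proposition \ref{minJ}. So does the bound on the number of minimizers, since the optimal $t$ is determined by $x$. The Taylor coefficients of $\Psi$ at $\mu=\theta=0$ are polynomials in those of $W$ at $(\mu,\theta,\tau)=(0,0,1)$, so they belong to $\mathcal C$. The second identity in \eqref{Psi} follows from $\partial_\mu\Psi(p,0,0)=\partial_\mu W(p,0,0,1)$ and Theorem \ref{thmJ}.

\emph{Step 3. The function $\mathcal T$.} Let $\mu=0$ and $w=32\theta/\pi^2$. The maximum point satisfies $\tau=\mathcal B^{3/2}$, where $\mathcal B:=(1-w\tau^2)^{-1}$. Hence $\mathcal B=1+w\mathcal B^4$ and $\Psi=2\mathcal B^2-\mathcal B^3$. By Lagrange inversion, the coefficient of $w^k$ in $\mathcal B^l$ is $\frac{l\,(4k+l-1)!}{k!\,(3k+l)!}$. So the coefficient of $w^k$ in $\Psi$ is
$$
\frac{(4k+1)!}{k!\,(3k+2)!}\Big(4-\frac{4k+2}{k+1}\Big)=T_k\,.
$$
This proves the first identity in \eqref{Psi}. \qed

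\subsection{Proof of Theorem \ref{main}}

The compact set $\mathcal M$ consists of non-degenerate minima of $\phi_a$, so it is finite. Let $x_\eps$ be a maximum point in \eqref{formula}. The factor $\Psi$ there is $1+\mathcal O(\eps)$, so comparison with a point of $\mathcal M$ gives $\mu_\eps(x_\eps)\ge\eps q_*-C\eps^2$. By \eqref{muexp},
$$
0\le|b(x_\eps)|^{-1/2}\phi_a(x_\eps)\le\eps\,(q(x_\eps)-q_*)+C\eps^2\,.
$$
Thus all limit points of $x_\eps$ lie in $\mathcal M$. For $d=\operatorname{dist}(x_\eps,\mathcal M)$, non-degeneracy then gives $d^2\le C(\eps d+\eps^2)$, so $d=\mathcal O(\eps)$.

It therefore suffices to consider $x=x_0+\eps X$, with $x_0\in\mathcal M$ and $X$ in a large fixed ball. By \eqref{muexp}, the quotient $\nu:=\mu_\eps(x)/\eps$ is smooth in $(X,\eps)$ up to $\eps=0$, and
$$
\nu=q_*+\eps\,g(X)+\mathcal O(\eps^2)\,,\qquad g(X):=q_2(x_0)+\nabla q(x_0)\cdot X-\frac{X\cdot D^2\phi_a(x_0)X}{2|a(x_0)|^{1/2}}\,.
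$$
The function to be maximized in \eqref{formula} is $\eps^2\,\Gamma(X,\eps,\eps^2\ln\eps)$, where
$$
\Gamma(X,\eps,\theta):=\nu^2\,\Psi\big(x_0+\eps X,\,\eps,\,\eps\nu,\,\nu^2(\theta+\eps^2\ln\nu)\big)
$$
is smooth. By \eqref{Psi}, $\Gamma=q_*^2\,\mathcal T(32q_*^2\theta/\pi^2)+\eps\,\Gamma_1(X,\eps,\theta)$ with a smooth function $\Gamma_1$ such that
$$
\Gamma_1(X,0,0)=2q_*\,g(X)+\frac{q_*^3R_a(x_0)}{2\pi^3|a(x_0)|^{3/2}}\,.
$$
This is a strictly concave quadratic polynomial, and its maximum is the expression in \eqref{P3} at $x_0$. So for small $(\eps,\theta)$ the function $\Gamma_1$ has exactly one maximum point $X$, and the maximum $\Phi_{x_0}(\eps,\theta)$ is smooth. We conclude that
$$
S(a+\eps V)=S-2\,(3/S)^{1/2}\Big(q_*^2\,\eps^2\,\mathcal T\Big(\frac{32q_*^2}{\pi^2}\,\eps^2\ln\eps\Big)+\eps^3\max_{x_0\in\mathcal M}\Phi_{x_0}(\eps,\eps^2\ln\eps)\Big),
$$
and that \eqref{formula} has at most $\#\mathcal M$ maximum points.

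By Taylor's formula, each $\eps^3\Phi_{x_0}(\eps,\eps^2\ln\eps)$ has a complete expansion in the monomials $\eps^n(\ln\eps)^k$ with $n\ge2k+3$. These are totally ordered by size as $\eps\to0$. Of two different expansions, the first coefficient in which they differ decides which function is eventually larger. So the maximum has the expansion of one of the finitely many functions. This gives \eqref{expansion} and \eqref{P3}. The monomials with $n=2k+2$ come from $\mathcal T$ alone, which gives \eqref{Peven}. \qed

\subsection{Proof of Theorem \ref{analytic}}

We use the following facts about globally subanalytic functions; see \cite{vdDMi}. This class contains the semialgebraic functions and the restrictions of analytic functions to compact semialgebraic sets. It is closed under first order definitions, in particular under composition, suprema and limits. A function of one variable in this class is given by a convergent Puiseux series near $0+$, and is a Puiseux function near infinity.

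We also use Puiseux's theorem with a parameter, which goes back to \cite{Pa} and follows from the preparation theorem of \cite{LiRo}. If $f(L,\eps)$ is globally subanalytic on $(1,\infty)\times(0,\eps_1)$ and bounded for each fixed $L$, then there is a single $d\in\mathbb N$ such that, for every large $L$, the function $f(L,\cdot)$ is near $0+$ a convergent power series in $\eps^{1/d}$.

We take for $K$ a finite union of closed balls. Then $M(\eps):=\max_K\mu_\eps$ is globally subanalytic and $\mathcal O(\eps)$. If it vanishes near $0+$, then so does $S(a+\eps V)-S$, by \eqref{formula}. Otherwise $\eps^{-\gamma}M(\eps)$ has a positive limit for some rational $\gamma\ge1$. Since $\Psi=1+\mathcal O(\eps)$, this gives the leading term, with $\gamma_0=2\gamma$. It also shows that the maximum in \eqref{formula} may be restricted to $K_\eps:=\{x\in K:\mu_\eps(x)\ge M(\eps)/2\}$. On this set $\nu:=\eps^{-\gamma}\mu_\eps(x)$ stays in a compact subinterval of $(0,\infty)$, where the logarithm is analytic.

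Let $\Psi_N$ be the Taylor polynomial of $\Psi$ of order $N$ in $(\mu,\theta)$. Its coefficients are analytic, so
$$
f(L,\eps):=2\,(3/S)^{1/2}\max_{x\in K_\eps}\ \mu_\eps(x)^2\,\Psi_N\big(x,\eps,\mu_\eps(x),\mu_\eps(x)^2(\ln\nu-\gamma L)\big)
$$
is globally subanalytic. By \eqref{formula}, $S-S(a+\eps V)=f(|\ln\eps|,\eps)+\mathcal O(\eps^N)$. For large $L$ write $f(L,\eps)=\sum_kf_k(L)\,\eps^{k/d}$ near $\eps=0$. The $f_k$ are obtained from $f$ by successive limits, so they are Puiseux functions. Let $e(L)$ be the supremum of all $e\le\eps_1$ such that
$$
\Big|f(L,\eps)-\sum_{k\le Nd}f_k(L)\,\eps^{k/d}\Big|\le\eps^N\qquad\text{for all }0<\eps<e\,.
$$
This function is positive and globally subanalytic. Hence $e(L)\ge L^{-C}$ for some $C$ and all large $L$. Since $\eps<|\ln\eps|^{-C}$ for small $\eps$, the inequality applies with $L=|\ln\eps|$.

This is the claimed expansion up to $\mathcal O(\eps^N)$. A non-zero Puiseux function is asymptotic to a multiple of a power of $L$, so the terms with exponent less than $N$ are uniquely determined by $S(a+\eps V)$. The expansions for different $N$ are therefore truncations of a single one. \qed

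\appendix

\section{Proof of Lemma \ref{param}}\label{app}

The assertion is local, so we work near a point $(\bar x,\bar\eps)\in\mathcal P$. Let $\vartheta\in C_c^\infty(\mathcal U)$ equal one near $\bar x$. For $x$ close to $\bar x$ the map $\Theta_x(y):=y+\vartheta(y)(x-\bar x)$ is a diffeomorphism of $\Omega$. It is a translation near $\bar x$ and the identity outside $\operatorname{supp}\vartheta$. We pull back all outer functions by $\Theta_x$, so that their pole is fixed at $\bar x$. The operator $-\Delta+b$ becomes an isomorphism $A_p:H^2\cap H^1_0(\Omega)\to L^2(\Omega)$ which is regular in $p$ in operator norm. Near $\bar x$ it equals $-\Delta+b(\cdot+x-\bar x)$, and this potential is regular in $p$ with values in every space $C^M$.

Call a family $f_p$ of such outer functions \emph{regular} if the following conditions hold.
\begin{enumerate}
\item[(1)] The degrees in $\hat f_p$ are uniformly bounded below, and each term is a regular function of $p$ with values in a fixed finite-dimensional space.
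\item[(2)] For every small $\delta>0$, the map $p\mapsto f_p\in H^2(\Omega\setminus\overline{B_\delta(\bar x)})$ is regular.
\item[(3)] For every $M$, the remainder of order $M$ is a regular function of $p$ with values in $C^M(\overline{B_\delta(\bar x)})$ for some $\delta>0$.
\end{enumerate}
Products of regular families are regular. Indeed, $H^2$ is an algebra, and multiplication by a fixed term is bounded from the $C^{M'}$ functions vanishing to order $M'$ at $\bar x$ to the corresponding space of order $M$, provided $M'$ is large enough.

Suppose that $g$ and $\sigma$ in Lemma \ref{solve}(a) are regular. We construct $\varphi$ with a fixed linear right inverse of $\Delta$, so that its terms are regular. Then $e_M$ is regular with values in $L^2(\Omega)$, and with values in $C^{M-2}$ near $\bar x$. Hence $w_M=A_p^{-1}e_M$ is regular with values in $H^2(\Omega)$. For a cut-off function $\chi$ supported in a small ball around $\bar x$,
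$$
\chi w_M=(-\Delta)^{-1}\big(\chi\,(e_M-b(\cdot+x-\bar x)\,w_M)-2\nabla\chi\cdot\nabla w_M-w_M\Delta\chi\big),
$$
where $(-\Delta)^{-1}$ is the Dirichlet inverse on that ball. Each use of this identity gains one derivative on a smaller ball. So $w_M$ is regular with values in $H^M\subset C^{M-2}$ near $\bar x$. Since $M$ is arbitrary, the solution $f$ is a regular family.

In Lemma \ref{solve}(b) the solution depends linearly on the admissible pair $(g,\sigma)$, through a map which is independent of $p$. If $(g,\sigma)$ is regular with values in a fixed finite-dimensional space, then so is $(f,c)$.

By induction along the construction in Proposition \ref{matching}, the coefficients of each $O_j$ are regular families, and those of each $(I_i,c_i)$ are regular with values in a fixed finite-dimensional space. This implies the lemma. \qed

\end{document}
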